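\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sixj}[6]{\begin{vmatrix}#1&#2&#3\\#4&#5&#6\end{vmatrix}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{\bf Zeros of quantum $6j$-symbols at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no admissible quantum $6j$-symbol vanishes when $q^2$ is a primitive $r$-th root of unity and $r$ is an odd prime, or is any integer prime to $30$. In contrast, zeros occur for the classical $6j$-symbols and at every even level $r\geqslant 6$. The proof shows that, for $r$ prime to $30$, every symbol has a Galois conjugate whose Racah sum has no cancellation. We also prove that at every odd level all the minors of the largest fusion matrix are nonzero, in analogy with Chebotarev's theorem on the Fourier matrix. Whether zeros occur at composite odd levels divisible by $3$ or $5$ is left open.
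\end{abstract}

\section{Introduction}

Quantum $6j$-symbols are the entries of the matrices that change bases in the $SU(2)$ and $SO(3)$ topological quantum field theories, and they are the weights of the Turaev-Viro state sum\,\cite{KR,TV}. They are defined by Racah's alternating sum, which may vanish even though the colors satisfy all the admissibility conditions. For the classical $6j$-symbols these ``non-trivial zeros'' have been studied since Racah; see \cite{BL}. At roots of unity, Korinman\,\cite{K} identified them as the main obstacle in his approach to decomposing the quantum representations of mapping class groups. He made a conjecture about them and tested it by computer at small levels, with $2r\leqslant 66$. This paper is about the following question.

\begin{question}\label{question}
Let $q^2$ be a primitive $r$-th root of unity. Can the quantum $6j$-symbol of an $r$-admissible $6$-tuple be zero?
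\end{question}

Two kinds of partial answers follow from earlier work. First, if the Racah sum has two terms, then its vanishing is equivalent to the concurrence of three diagonals of a regular $r$-gon (see Proposition \ref{polygon}). Such a concurrence was ruled out for prime $r$ by Croft and Fowler\,\cite{CF} and for odd $r$ by Heineken\,\cite{H}, and all the concurrences are listed by Poonen and Rubinstein\,\cite{PR}.

Second, in the study of the volume conjecture, Costantino\,\cite{C} (see also \cite{BDKY}) used the fact that the terms of the sum have a common sign when the colors come from a hyperideal tetrahedron. Belletti and Yang\,\cite[Section 6]{BY} extended this, at $q=e^{\frac{2\pi\sqrt{-1}}{r}}$, to the colors coming from a generalized hyperbolic tetrahedron with at least one hyperideal vertex. These symbols are therefore nonzero. The argument does not apply to the other colors. For instance, for any fixed $6$-tuple and large $r$, the terms alternate in sign at that root. As far as we know, Question \ref{question} has not had a negative answer for any infinite set of levels. Our main result is the following.

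\begin{theorem}\label{main}
Suppose that $r\geqslant 3$ is an odd prime or is prime to $30$, and that $q^2$ is a primitive $r$-th root of unity. Then for every $r$-admissible $6$-tuple $(a_1,\dots,a_6)$,
$$\sixj{a_1}{a_2}{a_3}{a_4}{a_5}{a_6}\neq 0.$$
\end{theorem}

The vanishing of a symbol is invariant under Galois conjugation, so we are free to choose the root of unity according to the colors. Theorem \ref{main} follows from the next result, which says that with this freedom the sign argument of \cite{C,BY} reaches every $6$-tuple.

\begin{theorem}\label{sign}
Suppose that $r$ is prime to $30$. For every $r$-admissible $6$-tuple there is a positive integer $k$, with no prime factors other than $2$, $3$ and $5$, such that at $q=e^{\frac{k\pi\sqrt{-1}}{r}}$ all the nonzero terms of the Racah sum have the same sign.
\end{theorem}

Zeros at even levels are easy to produce (see Proposition \ref{even}). Hence we can answer Question \ref{question} at all the levels prime to $15$.

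\begin{corollary}\label{iff}
Suppose that $r\geqslant 7$ is divisible by neither $3$ nor $5$. Then some $r$-admissible $6$-tuple has a vanishing quantum $6j$-symbol if and only if $r$ is even.
\end{corollary}

Our second result holds at every odd level, and concerns all the minors of one matrix of $6j$-symbols. Let $r=2N+1\geqslant 5$, and let $a$ be the even one of $N-1$ and $N$. The triple $(a,a,e)$ is $r$-admissible exactly when $e\in\{0,2,\dots,r-3\}$, so
$$F=\left(\sixj{a}{a}{2i}{a}{a}{2j}\right)_{0\leqslant i,j\leqslant N-1}$$
is an $N\times N$ matrix. No fusion matrix at level $r$ is larger.

\begin{theorem}\label{minors}
Let $r\geqslant 5$ be odd and let $q$ be a primitive $r$-th root of unity. Then every minor of $F$ is nonzero.
\end{theorem}

\begin{remark}
Chebotarev's theorem states that all the minors of the discrete Fourier matrix of prime order are nonzero, and this fails in composite order; see \cite{T}. As in \cite{T}, Theorem \ref{minors} is equivalent to an uncertainty principle: for $v\neq 0$, the vectors $v$ and $Fv$ together have at least $N+1$ nonzero coordinates.
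\end{remark}

The idea of proving that the Racah sum has no cancellation is taken from \cite{C,BY}. Choosing a Galois conjugate by means of the fractional parts of multiples of rational numbers is also a classical method; see \cite{BH,KoR}, and \cite{M} for the use of a conjugate root in quantum topology. The new step is Proposition \ref{multiplier}, which finds one conjugate that works simultaneously for all the terms of a sum of arbitrary length. We do not settle Question \ref{question} for the composite odd levels divisible by $3$ or $5$, and Section \ref{problems} shows where the method stops.

\section{Preliminaries}

\subsection{Quantum $6j$-symbols}

Let $r\geqslant 3$ be an integer and let $q^2$ be a primitive $r$-th root of unity. Thus $q=e^{\frac{k\pi\sqrt{-1}}{r}}$ with $k$ prime to $r$. Put
$$[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad [n]!=[1][2]\cdots[n].$$
These numbers are real, $[n]\neq0$ for $0<n<r$, and $[r]=0$.

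We use the conventions of \cite{BY}. A triple $(a,b,c)$ in $\{0,\dots,r-2\}^3$ is \emph{$r$-admissible} if it satisfies the three triangle inequalities and $a+b+c$ is an even number at most $2(r-2)$. For such a triple, fix a square root $\Delta(a,b,c)$ of
$$\frac{[\frac{a+b-c}{2}]!\,[\frac{b+c-a}{2}]!\,[\frac{c+a-b}{2}]!}{[\frac{a+b+c}{2}+1]!}.$$
A $6$-tuple $(a_1,\dots,a_6)$ is \emph{$r$-admissible} if the four triples
$$(a_1,a_2,a_3),\quad(a_1,a_5,a_6),\quad(a_2,a_4,a_6),\quad(a_3,a_4,a_5)$$
are. Let $T_1,\dots,T_4$ be half the sums of these triples, and let
$$Q_1=\frac{a_1+a_2+a_4+a_5}{2},\quad Q_2=\frac{a_1+a_3+a_4+a_6}{2},\quad Q_3=\frac{a_2+a_3+a_5+a_6}{2}.$$
It is convenient to put $Q_4=r-2$. The twelve triangle inequalities and the four upper bounds say exactly that $T_i\leqslant Q_j$ for all $i,j\in\{1,2,3,4\}$. Let
$$T=\max_i T_i,\qquad Q=\min_j Q_j,\qquad L=Q-T\geqslant 0.$$

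\begin{definition}\label{def}
The \emph{Racah sum} of an $r$-admissible $6$-tuple is $S=S_0+\dots+S_L$, where
$$S_t=\frac{(-1)^z[z+1]!}{\prod_{i=1}^4[z-T_i]!\prod_{j=1}^3[Q_j-z]!}\qquad\text{with } z=T+t.$$
Its \emph{quantum $6j$-symbol} is
$$\sixj{a_1}{a_2}{a_3}{a_4}{a_5}{a_6}=\sqrt{-1}^{\,-\sum a_i}\Delta(a_1,a_2,a_3)\Delta(a_1,a_5,a_6)\Delta(a_2,a_4,a_6)\Delta(a_3,a_4,a_5)\,S.$$
\end{definition}

The sum is usually taken up to $z=\min\{Q_1,Q_2,Q_3\}$, but the terms with $z>r-2$ are zero. All the factorials that remain have arguments in $\{0,\dots,r-1\}$. Hence every $S_t$ is nonzero, and the symbol vanishes if and only if $S$ does.

\subsection{The eight parameters}

We call $L$ the \emph{length} of the $6$-tuple, and we call
$$m_i=T-T_i,\qquad m_{4+i}=Q_i-Q,\qquad i\in\{1,2,3,4\},$$
its \emph{parameters}. They are non-negative integers. Since $T_1+T_2+T_3+T_4=Q_1+Q_2+Q_3$, we have
\begin{equation}\label{sum}
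m_1+\dots+m_8+4L=r-2,\qquad \min\{m_1,\dots,m_4\}=\min\{m_5,\dots,m_8\}=0.
\end{equation}

\begin{lemma}\label{realize}
Any non-negative integers $L,m_1,\dots,m_8$ satisfying (\ref{sum}) are the length and the parameters of an $r$-admissible $6$-tuple.
\end{lemma}

\begin{proof}
We use the change of variables of \cite{BDKY}. Let $v_j=m_{4+j}+L$ for $j\in\{1,2,3\}$, and let
\begin{align*}
a_1&=m_3+m_4+v_1+v_2, & a_2&=m_2+m_4+v_1+v_3, & a_3&=m_2+m_3+v_2+v_3,\\
a_4&=m_1+m_2+v_1+v_2, & a_5&=m_1+m_3+v_1+v_3, & a_6&=m_1+m_4+v_2+v_3.
\end{align*}
Put $z=m_1+\dots+m_4+v_1+v_2+v_3$. Then $T_i=z-m_i$ and $Q_j=z+L+m_{4+j}$ for all $i,j\in\{1,2,3,4\}$, where the case $j=4$ uses (\ref{sum}). So the $T_i$ are integers, $T_i\leqslant Q_j$, $T=z$ and $Q=z+L$.
\end{proof}

\subsection{Changing the root of unity}

\begin{lemma}\label{ratio}
Fix an $r$-admissible $6$-tuple.
\begin{enumerate}[(1)]
\item If its symbol vanishes at one $q$ such that $q^2$ is a primitive $r$-th root of unity, then it vanishes at all such $q$.
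\item At $q=e^{\frac{k\pi\sqrt{-1}}{r}}$ with $k$ prime to $r$, and for $0\leqslant t\leqslant L-1$,
\begin{equation}\label{rho}
\frac{S_{t+1}}{S_t}=(-1)^k\prod_{i=1}^4\frac{\sin\frac{k\pi(m_{4+i}+L-t)}{r}}{\sin\frac{k\pi(m_i+t+1)}{r}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=T+t$, Definition \ref{def} gives
\begin{equation}\label{rho0}
\frac{S_{t+1}}{S_t}=-\frac{[z+2][Q_1-z][Q_2-z][Q_3-z]}{[z+1-T_1][z+1-T_2][z+1-T_3][z+1-T_4]}.
\end{equation}

For (1), write $[n]=q^{1-n}\frac{1-q^{2n}}{1-q^2}$. The sum of the arguments in the numerator of (\ref{rho0}) minus the sum of those in the denominator is $2\sum T_i-6z-2$, which is even. So $S/S_0$ is a rational function of $q^2$ with rational coefficients, whose denominator is nonzero at the primitive $r$-th roots of unity. These roots are Galois conjugate, and (1) follows.

For (2), since $z+2=r-(Q_4-z)$, we have $[z+2]=(-1)^{k+1}[Q_4-z]$. Now substitute $Q_i-z=m_{4+i}+L-t$ and $z+1-T_i=m_i+t+1$ into (\ref{rho0}).
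\end{proof}

\section{Configurations of intervals}

As $t$ varies, each of the eight integers in (\ref{rho}) runs through a set $\{m_i+1,\dots,m_i+L\}$. To control the signs we have to keep these eight sets away from the zeros of the sine. In this section we solve this problem for real intervals.

\begin{definition}[Configuration]
A \emph{configuration} is a tuple $\mathcal C=(x_1,\dots,x_8;\lambda)$ of real numbers with $x_i\geqslant0$, $\lambda>0$ and
$$x_1+\dots+x_8+4\lambda=1.$$
Its \emph{intervals} are the open intervals $I_i=(x_i,x_i+\lambda)$, which lie in $(0,1)$.
\end{definition}

\begin{definition}[Index]
A positive integer $k$ is \emph{unobstructed} for $\mathcal C$ if none of the intervals $kI_1,\dots,kI_8$ contains an integer. In this case its \emph{index} is
\begin{equation}\label{index}
\ind_{\mathcal C}(k)=k-\sum_{i=1}^8\lfloor kx_i\rfloor=\sum_{i=1}^8\{kx_i\}+4k\lambda,
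\end{equation}
where $\{x\}=x-\lfloor x\rfloor$.
\end{definition}

The first expression in (\ref{index}) is an integer and the second is positive, so the index is at least $1$.

\begin{lemma}\label{iterate}
Suppose that $k$ is unobstructed for $\mathcal C$ with index $1$. Then
$$k\mathcal C=(\{kx_1\},\dots,\{kx_8\};k\lambda)$$
is a configuration. If $k'$ is unobstructed for $k\mathcal C$, then $kk'$ is unobstructed for $\mathcal C$, and $\ind_{\mathcal C}(kk')=\ind_{k\mathcal C}(k')$.
\end{lemma}

\begin{proof}
The first statement is the second expression in (\ref{index}). The intervals of $k\mathcal C$ are integer translates of the $kI_i$, so their multiples by $k'$ are integer translates of the $kk'I_i$. The indices agree because $\{k'\{kx_i\}\}=\{kk'x_i\}$.
\end{proof}

\begin{proposition}\label{multiplier}
Every configuration has an unobstructed integer of index $2$ with no prime factors other than $2$, $3$ and $5$.
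\end{proposition}

\begin{proof}
If $2$ or $3$ is unobstructed with index $1$, then by Lemma \ref{iterate} it suffices to prove the statement for $2\mathcal C$ or $3\mathcal C$. This replacement at least doubles $\lambda$, and every configuration has $\lambda\leqslant\frac14$. So it can be made only finitely many times, and we may assume that neither $2$ nor $3$ is unobstructed with index $1$. If one of them is unobstructed with index $2$, we are done. Assume that this is not the case either. We show in three steps that $5$ is then unobstructed with index $2$.

\medskip
\noindent\emph{Step 1. One of the intervals contains $\frac12$.} Otherwise $2$ would be unobstructed, with index $1$ or $2$. After renumbering, let $\frac12\in I_1$. Then $x_1>\frac12-\lambda$, and hence
\begin{equation}\label{first}
x_2+\dots+x_8+3\lambda<\frac12.
\end{equation}
In particular $\lambda<\frac16$. It follows that $I_1\subset(\frac13,\frac23)$ and that $I_i\subset(0,\frac12)$ for $i\geqslant2$.

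\medskip
\noindent\emph{Step 2. One of $I_2,\dots,I_8$ contains $\frac13$.} Otherwise, by Step 1, $3$ would be unobstructed. Since $\lfloor 3x_1\rfloor=1$, its index would be $1$ or $2$. After renumbering, let $\frac13\in I_2$. Then $x_2>\frac13-\lambda$, and (\ref{first}) gives
\begin{equation}\label{second}
x_3+\dots+x_8+2\lambda<\frac16.
\end{equation}
In particular $\lambda<\frac1{12}$.

\medskip
\noindent\emph{Step 3. The integer $5$ is unobstructed with index $2$.} Since $\frac12\in I_1$ and $\lambda<\frac1{12}$,
$$I_1\subset\Big(\frac5{12},\frac7{12}\Big)\subset\Big(\frac25,\frac35\Big).$$
The left endpoint of $I_2$ satisfies $x_2>\frac13-\frac1{12}>\frac15$. Its right endpoint satisfies $x_2+\lambda<\frac13+\lambda$ because $\frac13\in I_2$, and $x_2+\lambda<\frac12-2\lambda$ by (\ref{first}). Adding twice the former inequality to the latter, we get $x_2+\lambda<\frac7{18}<\frac25$. Hence
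$$I_2\subset\Big(\frac15,\frac25\Big).$$
Finally, (\ref{second}) gives $I_i\subset(0,\frac15)$ for $i\geqslant3$. Therefore $5$ is unobstructed, and its index is $5-2-1=2$.
\end{proof}

\section{Nonvanishing of quantum $6j$-symbols}

\begin{proof}[Proof of Theorem \ref{sign}]
Let $L$ and $m_1,\dots,m_8$ be the length and the parameters of the $6$-tuple, and let
$$x_i=\frac{m_i}{r},\qquad\lambda=\frac{L+\frac12}{r}.$$
By (\ref{sum}), this is a configuration $\mathcal C$. Let $k$ be given by Proposition \ref{multiplier}. Since $r$ is prime to $30$, it is prime to $k$, and we may take $q=e^{\frac{k\pi\sqrt{-1}}{r}}$.

Let $w\in\{m_i+1,\dots,m_i+L\}$. Then $\frac wr\in I_i$. Since $k$ is unobstructed,
$$\lfloor kx_i\rfloor<\frac{kw}{r}<\lfloor kx_i\rfloor+1,$$
so $\sin\frac{k\pi w}{r}$ has the sign $(-1)^{\lfloor kx_i\rfloor}$. This applies to each of the eight sines in (\ref{rho}). Hence, for every $t\in\{0,\dots,L-1\}$, the sign of $S_{t+1}/S_t$ is
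$$(-1)^{k+\sum_i\lfloor kx_i\rfloor}=(-1)^{\ind_{\mathcal C}(k)}=1.$$
Thus $S_0,\dots,S_L$ all have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=3$ or $5$, then $L=0$ by (\ref{sum}), and $S=S_0\neq0$. Otherwise $r$ is prime to $30$. Then $S\neq0$ at the root given by Theorem \ref{sign}, and hence at every root by Lemma \ref{ratio} (1).
\end{proof}

The root used in \cite{BY} is the one with $k=2$. The following example needs a different one.

\begin{example}
Let $r=101$ and $(a_1,\dots,a_6)=(14,14,14,41,41,41)$. Then $T=48$, $Q=55$, and the ratios of consecutive terms are
$$-\frac{[z+2][55-z]^3}{[z-20][z-47]^3},\qquad 48\leqslant z\leqslant 54.$$
For $k=1$ they are all negative. For $k=2$ and $k=4$ the factor $[z+2]$ changes sign in this range, and for $k=3$ the factor $[z-20]$ does. For $k=5$ the factor $[z-20]$ is negative and all the other quantum integers are positive, so all the ratios are positive.
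\end{example}

\section{Even levels and regular polygons}

The zeros in the next proposition are forced by a symmetry of the sum. We include them in order to prove Corollary \ref{iff}, and make no claim that they are new.

\begin{proposition}\label{even}
If $L$ is odd and $m_{4+i}=m_i$ for $i\in\{1,2,3,4\}$, then the symbol vanishes. Such a $6$-tuple exists for every even $r\geqslant6$.
\end{proposition}

\begin{proof}
By Lemma \ref{ratio} (1) we may take $k=1$. By (\ref{rho}), $S_t$ is then a constant multiple of
$$\frac{(-1)^t}{\prod_{i=1}^4[m_i+t]!\,[m_i+L-t]!}.$$
So $S_{L-t}=-S_t$, and $S=0$. For the existence, apply Lemma \ref{realize} with $L=1$, $m_1=m_5=\frac{r-6}{2}$ and all the other parameters zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $r$ is odd, then it is prime to $30$ and Theorem \ref{main} applies. If $r$ is even, then Proposition \ref{even} applies.
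\end{proof}

\begin{proposition}\label{polygon}
There is a vanishing symbol of length $L=1$ at level $r$ if and only if three diagonals of the regular $r$-gon meet at an interior point.
\end{proposition}

\begin{proof}
Let $L=1$ and $k=1$. By (\ref{sum}), each of the two groups $m_1,\dots,m_4$ and $m_5,\dots,m_8$ contains a zero. Delete one zero from each group and add $1$ to the remaining parameters. This gives positive integers $u_1,u_2,u_3$ and $w_1,w_2,w_3$ with total sum $r$, and by Lemma \ref{realize} any six such integers arise in this way. By (\ref{rho}), $S=0$ if and only if
\begin{equation}\label{ceva}
\sin\frac{\pi u_1}{r}\sin\frac{\pi u_2}{r}\sin\frac{\pi u_3}{r}=\sin\frac{\pi w_1}{r}\sin\frac{\pi w_2}{r}\sin\frac{\pi w_3}{r}.
\end{equation}
Take six vertices of the regular $r$-gon that divide its boundary into consecutive arcs of $u_1,w_1,u_2,w_2,u_3,w_3$ sides. By the trigonometric form of Ceva's theorem (see \cite{PR}), (\ref{ceva}) holds if and only if the three diagonals joining opposite ones of these six vertices are concurrent.
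\end{proof}

\begin{remark}
Thus the case $L=1$ of Theorem \ref{main} is contained in \cite{CF,H}, and by \cite{H} there is no zero of length $1$ at any odd level. At even levels, the list in \cite{PR} gives zeros beyond those of Proposition \ref{even}. One example is the solution $(3,4,9;4,5,5)$ of (\ref{ceva}) with $r=30$.
\end{remark}

\section{Minors of the largest fusion matrix}

In this section $r=2N+1\geqslant5$, $q$ is a primitive $r$-th root of unity, and $a$ is the even one of $N-1$ and $N$. For $0\leqslant i,j\leqslant N-1$ let
$$R_{ij}=[a+1]\sixj{a}{a}{2i}{a}{a}{2j}.$$
We will write every minor of $R$ as a sum of non-negative terms at $q=e^{\frac{2\pi\sqrt{-1}}{r}}$. We use the following special case of the Biedenharn-Elliott identity\,\cite{KR,TV}: for $e,f\in\{0,2,\dots,r-3\}$,
\begin{equation}\label{BE}
\sixj{a}{a}{2}{a}{a}{f}\sixj{a}{a}{e}{a}{a}{f}=\sum_{e'}[e'+1]\sixj{e}{e'}{2}{a}{a}{a}^2\sixj{a}{a}{e'}{a}{a}{f},
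\end{equation}
where $e'$ runs over the elements of $\{0,2,\dots,r-3\}$ such that $(e,e',2)$ is $r$-admissible. It implies the usual three-term recurrence, which we derive in the form that we need.

\begin{lemma}\label{recurrence}
We have $R_{0j}=1$ and
\begin{equation}\label{rec}
-[j][j+1]R_{ij}=B_i(R_{i+1,j}-R_{ij})+D_i(R_{i-1,j}-R_{ij}),
\end{equation}
where $D_0=0$ and otherwise
$$B_i=\frac{[i+1]^2[a-i][a+i+2]}{[2i+1][2i+2]},\qquad D_i=\frac{[i]^2[a-i+1][a+i+1]}{[2i][2i+1]}.$$
Here $B_{N-1}=0$, and $B_i\neq0$ for $i\leqslant N-2$.
\end{lemma}

\begin{proof}
The statement about $B_i$ is clear from its formula. Let $\kappa=\frac{[2]}{[a][a+2]}$. We evaluate three symbols from Definition \ref{def}.

The sum for $R_{0j}$ has the single term $z=a+j$, and gives $R_{0j}=1$. By symmetry, $R_{i0}=1$.

The sum for $R_{1j}$ has at most the two terms $z=a+j$ and $z=a+j+1$, and gives
$$R_{1j}=\frac{[a+j+2][a-j]-[j]^2}{[a][a+2]}=1-\kappa[j][j+1].$$

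For $i\leqslant N-2$, the sum for the $6$-tuple $(2i,2i+2,2,a,a,a)$ has the single term $z=a+i+1$, which equals $\pm\frac{[a+i+2]!}{[a-i-1]!\,[i]!^2}$. This gives
$$[a+1]\sixj{2i}{2i+2}{2}{a}{a}{a}^2=\kappa\,\frac{[i+1]^2[a-i][a+i+2]}{[2i+1][2i+2][2i+3]}.$$

The last symbol is unchanged when $2i$ and $2i+2$ are exchanged. Hence (\ref{BE}), multiplied by $[a+1]^2$, reads
$$R_{1j}R_{ij}=\kappa B_iR_{i+1,j}+C_iR_{ij}+\kappa D_iR_{i-1,j}$$
with $C_i$ independent of $j$. Taking $j=0$ shows that $C_i=1-\kappa B_i-\kappa D_i$, and (\ref{rec}) follows.
\end{proof}

Let $s_x=\sin\frac{\pi x}{r}$ and $c_x=\cos\frac{\pi x}{r}$. Then $0<s_1<\dots<s_N$ and $s_{r-x}=s_x$. For $0\leqslant h\leqslant N$ consider the Newton polynomial
$$P_h(s)=(s-s_1)\cdots(s-s_h),\qquad P_0=1.$$

\begin{proposition}\label{newton}
At $q=e^{\frac{2\pi\sqrt{-1}}{r}}$ there are positive numbers $d_0,\dots,d_{N-1}$ such that
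$$R_{ij}=\sum_{h=0}^{N-1}d_h\,P_h(s_{2i+1})P_h(s_{2j+1}).$$
\end{proposition}

\begin{proof}
For a function $f$ on $\{1,\dots,r-1\}$, define
$$(\mathcal Df)(x)=\frac{s_{x+1}f(x+1)-s_{x-1}f(x-1)}{2c_x}.$$
This makes sense because $s_0=s_r=0$, and $c_x\neq0$ as $r$ is odd. We first show that (\ref{rec}) is an eigenvalue equation for $\mathcal D^2$, and then find the eigenfunctions of $\mathcal D$.

\medskip
\noindent\emph{Step 1.} Let $x=2i+1$ and $y=2j+1$. We have $[n]=s_{2n}/s_2$ and $2(a+1)=r\pm1$. Hence
$$[a-i][a+i+2]=-\frac{s_xs_{x+2}}{s_2^2},\qquad [a-i+1][a+i+1]=-\frac{s_xs_{x-2}}{s_2^2},\qquad [j][j+1]=\frac{s_y^2-s_1^2}{s_2^2}.$$
Using $s_{2x}=2s_xc_x$, we get
$$-s_2^2B_i=\frac{s_{x+1}s_{x+2}}{4c_xc_{x+1}},\qquad -s_2^2D_i=\frac{s_{x-1}s_{x-2}}{4c_xc_{x-1}}.$$
These are the coefficients of $f(x+2)$ and $f(x-2)$ in $(\mathcal D^2f)(x)$. The only other value of $f$ that occurs in $(\mathcal D^2f)(x)$ is $f(x)$, and $\mathcal D$ multiplies constant functions by $s_1$. Therefore
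$$(\mathcal D^2f)(x)-s_1^2f(x)=-s_2^2\Big(B_i\big(f(x+2)-f(x)\big)+D_i\big(f(x-2)-f(x)\big)\Big).$$
So if $\mathcal Df=s_yf$ and $f(1)=1$, then the numbers $f(2i+1)$ satisfy the recurrence and the initial condition of Lemma \ref{recurrence}. Since $B_i\neq0$ for $i\leqslant N-2$, it follows that $f(2i+1)=R_{ij}$.

\medskip
\noindent\emph{Step 2.} We regard a polynomial $P$ as the function $x\mapsto P(s_x)$. Since $s_{x+1}-s_{x-1}=2s_1c_x$, the operator $\mathcal D$ sends $s_x^h$ to
$$s_1\sum_{l=0}^h s_{x+1}^l\,s_{x-1}^{h-l}.$$
We have $s_{x+1}+s_{x-1}=2c_1s_x$ and $s_{x+1}s_{x-1}=s_x^2-s_1^2$. So this expression is a polynomial in $s_x$ of degree at most $h$, in which the coefficient of $s_x^h$ is
$$s_1\sum_{l=0}^he^{\frac{(2l-h)\pi\sqrt{-1}}{r}}=s_{h+1}.$$
For $1\leqslant h\leqslant N-1$, the polynomial $\mathcal DP_h-s_{h+1}P_h$ thus has degree at most $h-1$. By the definition of $\mathcal D$, it vanishes at $x=1,\dots,h-1$. Hence
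\begin{equation}\label{bidiagonal}
\mathcal DP_h=s_{h+1}P_h+\varphi_hP_{h-1}
\end{equation}
for a constant $\varphi_h$. Evaluating at $x=h$, we find
$$\varphi_h=\frac{s_{h+1}P_h(s_{h+1})}{2c_hP_{h-1}(s_h)}>0.$$

\medskip
\noindent\emph{Step 3.} Let $d_0=1$ and $d_h=(\varphi_1\cdots\varphi_h)^{-1}$, and let $f=\sum_{h=0}^{N-1}d_hP_h(s_y)P_h$. Then $f(1)=1$. By (\ref{bidiagonal}), together with $\mathcal DP_0=s_1P_0$ and $P_N(s_y)=0$,
$$\mathcal Df=\sum_{h=0}^{N-1}d_h\big(s_{h+1}P_h(s_y)+P_{h+1}(s_y)\big)P_h=s_yf.$$
The result now follows from Step 1.
\end{proof}

The next lemma is a standard fact about Newton interpolation, and we recall its proof.

\begin{lemma}\label{TN}
All the minors of $M=\big(P_h(s_x)\big)_{0\leqslant h\leqslant N-1,\ 1\leqslant x\leqslant N}$ are non-negative.
\end{lemma}

\begin{proof}
For $0\leqslant l\leqslant N-1$, let $M_l$ be the matrix whose $x$-th column $M_l(x)$ consists of the divided differences of $P_0,\dots,P_{N-1}$ at the nodes $s_{\max\{1,x-l\}},\dots,s_x$. Then $M_0=M$, and $M_{N-1}$ is the identity matrix. We have $M_l(x)=M_{l+1}(x)$ for $x\leqslant l+1$, and
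$$M_l(x)=M_l(x-1)+(s_x-s_{x-l-1})M_{l+1}(x)\qquad\text{for }x\geqslant l+2.$$
So $M_l$ is obtained from $M_{l+1}$ by multiplying columns by positive numbers and adding columns to adjacent ones. Both operations preserve the non-negativity of all the minors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minors}]
In each entry of $F$ every $\Delta$ occurs squared, and the power of $\sqrt{-1}$ is $\pm1$. So the minors of $F$ are rational functions of $q$ with rational coefficients, whose denominators are nonzero at the primitive $r$-th roots of unity. By Galois conjugation we may take $q=e^{\frac{2\pi\sqrt{-1}}{r}}$.

The numbers $s_1,s_3,\dots,s_{r-2}$ are a permutation of $s_1,s_2,\dots,s_N$. By Proposition \ref{newton}, after this permutation of its rows and columns, $R=[a+1]F$ becomes
$$K=M^T\operatorname{diag}(d_0,\dots,d_{N-1})\,M.$$
Let $X,Y\subset\{1,\dots,N\}$ both have $n$ elements. By the Cauchy-Binet formula,
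$$\det K_{X,Y}=\sum_{|J|=n}\Big(\prod_{h\in J}d_h\Big)\det M_{J,X}\,\det M_{J,Y}.$$
Every term is non-negative by Lemma \ref{TN}. For $J=\{0,\dots,n-1\}$ the two determinants are Vandermonde determinants at increasing nodes, so this term is positive. Hence $\det K_{X,Y}>0$.
\end{proof}

\section{Further problems}\label{problems}

\begin{problem}
Does Theorem \ref{main} hold for every odd $r$? It does for the symbols of length $1$ by \cite{H}, and for the entries of $F$ by Theorem \ref{minors}. The following example shows that Proposition \ref{multiplier} cannot do without either of the primes $3$ and $5$, so that another idea is needed.
\end{problem}

\begin{example}
In both of the configurations below the unlisted $x_i$ are zero. Hence $(0,\lambda)$ is one of the intervals, and an unobstructed $k$ satisfies $k\lambda\leqslant1$.
\begin{enumerate}[(1)]
\item Let $x_1=0.4$ and $\lambda=0.15$. The unobstructed integers are $1$, $3$ and $5$, with indices $1$, $2$ and $3$. So only $k=3$ has even index.
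\item Let $x_1=0.43$, $x_2=0.27$ and $\lambda=0.075$. Since $\frac12\in I_1$ and $\frac13\in I_2$, all the multiples of $2$ and of $3$ are obstructed. So are $7$, $11$ and $13$, because $2\in7I_2$, $5\in11I_1$ and $6\in13I_1$. So only $k=5$ has even index.
\end{enumerate}
\end{example}

\begin{problem}
Let $r$ be prime. Are all the minors of all the fusion matrices at level $r$ nonzero? Theorem \ref{main} gives the $1\times1$ minors of every such matrix, and Theorem \ref{minors} gives all the minors of the largest one.
\end{problem}

\end{document}
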